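\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}
\newtheorem{exm}[thm]{\bf Example}
\def\S{\mathbb{S}}
\def\k{\Bbbk}
\def\la{\lambda}
\def\uas{u\mathcal{A}ss}
\def\gd{\operatorname{Gdeg}}
\def\ch{\operatorname{ch}}
\def\ad{\operatorname{ad}}
\def\Id{\operatorname{Id}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\Hom{\operatorname{Hom}}
\def\slt{\mathfrak{sl}_2}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}
\title[Codimension series of arbitrary grade]{Codimension series of arbitrary grade:\\
leading coefficients, enumeration, and families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The codimension series of unital PI-algebras of growth $n^g$ are known for $g\le 5$.
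For arbitrary $g$, we determine exactly which leading coefficients occur, and we prove that the number of
series is $\exp(\frac12g^2\log g-\frac34g^2-\Theta(g^{3/2}))$.
We show that every projective variety appears in the classification of the corresponding ideals of the operad $\uas$.
We also find the generating degrees that were left undecided for $g=5$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{PI-algebras and the operad $\uas$}
We fix a field $\k$ of characteristic zero. Algebras are associative and unital.
Let $F=\k\lr{x_1,x_2,\dots}$, and let $V_n\subset F$ be the space of multilinear polynomials in $x_1,\dots,x_n$.
For a T-ideal $I$ put $I(n)=I\cap V_n$. The sequences $(I(n))_{n\geq0}$ are exactly the ideals of the operad $\uas$
of unital associative algebras \cite[Theorem 2.9]{BXYZZ}. We use the word \emph{ideal} for either object,
and we write $\lr{M}$ for the ideal generated by $M$.
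The \emph{generating degree} $\gd(I)$ is the least $n$ with $I=\lr{I(n)}$.

A polynomial is \emph{proper} if it is a linear combination of products of iterated commutators of variables.
The proper polynomials in $V_n$ form an $\S_n$-module $\Gamma_n$ of dimension
$\gamma_n=n!\sum_{i=0}^n(-1)^i/i!$.

\subsection{Codimension series}
Put $c_n(I)=\dim V_n/I(n)$ and $c(I,t)=\sum_n c_n(I)t^n$. When $I=\Id(A)$, these are the codimensions and the
\emph{codimension series} of the algebra $A$. If $0\ne I\ne F$, then $c_n(I)\sim\la n^gp^n$ for some $\la>0$,
$g\in\frac12\mathbb Z$ and a positive integer $p$ \cite{Be,BR}.
Following \cite{BFX}, we call $(g,p)$ the \emph{type} of $I$ and of $c(I,t)$, and we let $\Lambda_{(g,p)}$ be the set
of constants $\la$ occurring for this type. If $p=1$, then $g$ is a nonnegative integer, called the \emph{grade},
and the operad $\uas/I$ has GK-dimension $g+1$. Let $N(g)$ be the number of codimension series of type $(g,1)$.

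\subsection{Earlier results}
Drensky and Regev \cite{DrR} showed that $g!\,\Lambda_{(g,1)}\subset\{1,\dots,\gamma_g\}$.
Giambruno, La Mattina and Petrogradsky \cite{GMP} raised the lower bound to $g-1$ for odd $g$ and classified the
ideals of grade at most $3$. Minimal varieties were studied in \cite{GMZ}, and grade $4$ was classified in \cite{OV}.
Using the truncation ideals of \cite{BYZ}, Bao, Fu, Xu, Ye, Zhang, Zhang and Zhao \cite{BFX} reached grade $5$.
By \cite[Theorems 0.4 and 5.15]{BFX},
\[N(4)=10,\qquad N(5)=55,\]
\[4!\,\Lambda_{(4,1)}=\{1,\dots,9\},\qquad
5!\,\Lambda_{(5,1)}=\{1,\dots,44\}\setminus\{1,2,3,7,37,41,42,43\}.\]
They found the generating degrees in grade $5$, except in two infinite families.
For general $g$, they give the bound $N(g)\le\prod_{i=2}^{g+1}(i!-1)$ and identify
$g!\,\Lambda_{(g,1)}$ with the set of dimensions of nonzero submodules of $\Gamma_g$
\cite[Proposition 0.3 and Lemma 4.3]{BFX}.
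More recent classifications treat quadratic growth without a unit \cite{CMQ} and cubic growth
with a $\mathbb Z_2$-grading or an involution \cite{BXZ}.

\subsection{Result I: the leading coefficients in every grade}
Let $f^\la$ be the dimension of the simple $\S_g$-module $S^\la$. Let $\Sigma_g$ be the additive monoid generated by
the $f^\la$, where $\la\vdash g$ has at most $g-2$ rows and at most $g-2$ columns.
Put $\epsilon_g=1$ for even $g$ and $\epsilon_g=0$ for odd $g$, and define
\[H_g=\{\epsilon+i(g-1)+s\mid \epsilon,i\in\mathbb Z,\ 0\le\epsilon\le\epsilon_g,\ 0\le i\le\lceil g/2\rceil,\ s\in\Sigma_g\}.\]

\begin{thm}\label{thmA}
Let $g\ge4$. Then
\[\Lambda_{(g,1)}=\{u/g!\mid u>0,\ u\in H_g,\ \gamma_g-u\in H_g\}.\]
The set $H_g$ contains every integer $\ge g(g-2)(g-3)/2$.
If $g\ge22$, then $H_g$ is unchanged when $\Sigma_g$ is replaced by the monoid generated by the five numbers
\begin{equation}\label{five}\tag{E0.1.1}
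\frac{g(g-3)}2,\quad\binom{g-1}2,\quad\frac{g(g-1)(g-5)}6,\quad\binom{g-1}3,\quad\frac{g(g-2)(g-4)}3.
\end{equation}
\end{thm}

Thus, of the $\gamma_g\sim g!/e$ values allowed by \cite{DrR}, fewer than $g^3$ fail to occur.
This order of magnitude is exact (Remark \ref{rmkgaps}). Example \ref{ex67} lists the exceptions for $g=6,7$.

\subsection{Result II: the number of codimension series}
Our main result is the following.

\begin{thm}\label{thmB}
There are absolute constants $C_1,C_2>0$ such that, for all large $g$,
\[e^{-C_1g^{3/2}}\prod_{k=1}^gk!\ \le\ N(g)\ \le\ e^{-C_2g^{3/2}}\prod_{k=1}^gk!.\]
Equivalently, $\log N(g)=\frac12g^2\log g-\frac34g^2-\Theta(g^{3/2})$.
\end{thm}

The upper bound comes from a restriction that holds for the codimensions of every ideal.

\begin{thm}\label{thmC}
Let $n\ge1$. If $c_n(I)\le(1-e^{-\sqrt n})\,n!$, then $c_m(I)\le e^{-\sqrt n}\,m!$ for all $m\ge135n$.
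\end{thm}

Question 0.2 of \cite{BFX} asks whether each type has only finitely many codimension series.
A short argument shows that this fails for every type with $p\ge2$ that occurs (Proposition \ref{propQ}).

\subsection{Result III: families of ideals}
We do not obtain a list of the series for any $g\ge6$, nor the constant in the third term of $\log N(g)$.
As for the ideals themselves, the next theorem shows that describing their lattice in all grades
would involve all projective varieties.

\begin{thm}\label{thmD}
Let $X$ be a projective variety over $\k$. There are an integer $g$, ideals $J\subset J'$ containing $\Gamma_n$ for all $n>g$,
and a series $c(t)$ such that $X$ parametrizes
\[\{I\mid J\subset I\subset J',\ c(I,t)=c(t)\}.\]
More precisely, $X$ has a closed embedding in a product of two Grassmannians such that the map
$I\mapsto(I\cap\Gamma_{g-1},I\cap\Gamma_g)$ is a bijection from this set onto $X(\k)$.
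This remains true after any extension of $\k$.
\end{thm}

Finally we return to grade $5$. Let $s_4$ be the standard polynomial, and let $c=[x,y]$.
For $\kappa\in\{(3,1^2),(2^2,1)\}$ and $(\alpha:\beta)\in\mathbb P^1(\k)$, let $I_\kappa(\alpha:\beta)$ be the ideal
generated by $s_4$, the isotypic components of $\Gamma_5$ of shapes $(4,1)$ and $\kappa$, the polynomial
\[\alpha\,[c,[x,c]]+\beta\,[x,c^2],\]
and $\Gamma_6$. These are the two families whose generating degree is recorded as ``5 or 6'' in
\cite[Table (E5.14.1)]{BFX}.

\begin{thm}\label{thmE}
The ideals $I_{(3,1^2)}(0:1)$ and $I_{(2^2,1)}(1:0)$ have generating degree $6$.
Every other $I_\kappa(\alpha:\beta)$ has generating degree $5$.
\end{thm}

\subsection{Organization}
Section 1 contains background. Theorem \ref{thmA} is proved in Section 2, Theorem \ref{thmC} in Section 3, and
Theorem \ref{thmB} in Section 4. Sections 5 and 6 prove Theorems \ref{thmD} and \ref{thmE}.
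They do not depend on Sections 2--4.

\section{Preliminaries}

We pass freely between $\S_n$-submodules of $V_n$ and $\mathrm{GL}$-submodules of the degree $n$ part of $F$.
For a sequence $M=(M(n))$ of $\S_n$-modules, $\ch M$ is the sum of their Frobenius characteristics.
We use the usual symmetric functions $h_n$, $e_n$ and $p_1$, and we put $h=\sum_{n\geq0} h_n$.
Thus $\ch F=(1-p_1)^{-1}$. The conjugate of $\la$ is $\la'$, and $f^{\la/\mu}$ is the number of standard tableaux
of shape $\la/\mu$ (zero if $\mu\not\subset\la$).

\subsection{Proper parts of ideals}
For an ideal $I$, put $I[n]=I\cap\Gamma_n$ and $\ch[I]=\sum_n\ch I[n]$.
The following facts are standard; see \cite[Section 4.3]{Dr2} and \cite[Sections 1 and 4]{BFX}.

\begin{lem}\label{lemproper}
\begin{enumerate}
\item A polynomial is proper if and only if it is unchanged when scalars are added to its variables.
\item An ideal $I$ is generated by the $I[n]$, and $\ch I=h\cdot\ch[I]$. In particular,
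\[c_n(I)=\sum_{k=0}^n\binom nk(\gamma_k-\dim I[k]).\]
So $I$ has grade $g$ if and only if $I[g]\ne\Gamma_g$ and $I[n]=\Gamma_n$ for all $n>g$.
\item Let $M\subset\Gamma_n$ be a submodule. Then $\lr M$ is spanned by the elements $u_0f(u_1,\dots,u_n)u_{n+1}$,
where $f\in M$, the $u_i$ are words, and $u_1,\dots,u_n$ are nonempty.
\item Submodules $M_n\subset\Gamma_n$ are the proper parts of an ideal if and only if
$\big(\sum_{j<n}\lr{M_j}\big)\cap\Gamma_n\subset M_n$ for all $n$.
\end{enumerate}
\end{lem}

The \emph{truncation ideal} $\Upsilon_k$ has proper parts $0$ for $n<k$ and $\Gamma_n$ for $n\ge k$.
For a module $M$, let $D(M)$ be the set of dimensions of its submodules. Parts (2) and (4), together with
complete reducibility, give
\begin{equation}\label{eqLambda}\tag{E1.1.1}
g!\,\Lambda_{(g,1)}=D(\Gamma_g)\setminus\{0\}.
\end{equation}

\subsection{Multiplicities and degrees}
Let $m_\la$ be the multiplicity of $S^\la$ in $\Gamma_n$. The tableau formula for $m_\la$ in the next proof is
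known \cite{DW,RW}.

\begin{lem}\label{lemmult}
Let $n\ge4$. Then $m_{(n)}=0$, $m_{(1^n)}=\epsilon_n$ and $m_{(n-1,1)}+m_{(2,1^{n-2})}=\lceil n/2\rceil$.
If $\la\ne(n),(1^n)$, then $m_\la+m_{\la'}\ge f^\la/2$.
\end{lem}

\begin{proof}
Since $h^{-1}=\sum_j(-1)^je_j$, Lemma \ref{lemproper}(2) for $I=F$ gives $m_\la=\sum_j(-1)^jf^{\la/(1^j)}$.
Let $r_j=f^{\la/(1^j)}-f^{\la/(1^{j+1})}$. This counts the standard tableaux of shape $\la$ whose first column contains
$1,\dots,j$ but not $j+1$. Then $m_\la=r_2+r_4+\cdots$, which gives the first assertions.

For $\la\ne(1^n)$ and $j\geq1$ we have $r_j=f^{\la/(2,1^{j-1})}$, which is nonincreasing in $j$. Hence
$2m_\la\ge\sum_{j\ge2}r_j=f^{\la/(1^2)}$. Similarly $2m_{\la'}\ge f^{\la/(2)}$ for $\la\ne(n)$.
Now use $f^{\la/(1^2)}+f^{\la/(2)}=f^\la$.
\end{proof}

The next lemma is due to Rasala \cite{Ra} for $g\ge9$. For $g=6,7,8$ it is read off from the character tables.

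\begin{lem}\label{lemRasala}
Let $g\ge6$, and let $\la\vdash g$ have at most $g-2$ rows and at most $g-2$ columns.
Then $f^\la\ge g(g-3)/2$, except that $f^{(3^2)}=f^{(2^3)}=5$ and $f^{(4^2)}=f^{(2^4)}=14$.
If $g\ge22$, then $f^\la$ is either one of the numbers \eqref{five} or at least $g(g-1)(g-2)(g-7)/24$.
\end{lem}

\subsection{Products of ideals}
Let $F_+$ be the span of the nonempty words, and put $Y_J=J/F_+J$ for an ideal $J$.
A graded left ideal of $F$ is free on any minimal homogeneous generating set.
Thus $J\cong F\otimes Y_J$ and $IJ\cong I\otimes Y_J$ as $\mathrm{GL}$-modules. This gives Formanek's product formula \cite{Fo} in the form
\begin{equation}\label{eqprod}\tag{E1.3.1}
\ch Y_J=(1-p_1)\ch J,\qquad \ch[IJ]=\ch[I]\cdot\ch Y_J.
\end{equation}
Let $C=\lr{[x_1,x_2]}$. Then $\ch Y_C=1-(1-p_1)h$. So $Y_C(j)\cong S^{(j-1,1)}$ for $j\ge2$, and $Y_C(j)=0$ for $j<2$.

\section{The leading coefficients}

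For $g=4,5$, Theorem \ref{thmA} agrees with the known lists, since $H_4=\mathbb N$ and
$H_5=\mathbb N\setminus\{1,2,3,7\}$. In this section we assume $g\ge6$ and put
\[a=g(g-3)/2,\qquad b=g-1,\qquad T=(g-2)a.\]
Fix a decomposition of $\Gamma_g$ into simple summands. By Lemma \ref{lemmult},
\begin{equation}\label{eqquarter}\tag{E2.0.1}
\text{each character degree $f>1$ of $\S_g$ is the dimension of at least $f/4$ summands.}
\end{equation}
The partitions $(g-2,2)$ and $(g-2,1^2)$ are not self-conjugate and have degrees $a$ and $a+1$.
So each of these two dimensions occurs at least $p:=\lceil a/2\rceil$ times. Note that $p\ge b-1$.

\subsection{The middle range}

\begin{prop}\label{propmiddle}
The set $D(\Gamma_g)$ contains every integer in $[T,\gamma_g-T]$, and $H_g$ contains every integer $\ge T$.
\end{prop}

\begin{proof}
Let $M_0$ consist of $\lceil g/2\rceil$ summands of dimension $b$, together with $p$ summands of each of the dimensions $a$ and $a+1$.
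Taking $k$ of the last $2p$ summands gives the dimensions $ka+j$ with
\[j_k^-:=\max(0,k-p)\le j\le\min(k,p)=:j_k^+.\]
If $b-1\le k\le2p-b+1$, these are at least $b$ consecutive integers. Adding summands of dimension $b$, we then obtain
every integer in
\[\big[\,ka+j_k^-,\ ka+j_k^++\lceil g/2\rceil b\,\big].\]
Consecutive left endpoints differ by at most $a+1\le\lceil g/2\rceil b$, so these intervals overlap.
Their union is $[T,\dim M_0-T]$. The same argument with all $k\ge b-1$ and $0\le j\le k$ proves the assertion about $H_g$.

Now add the remaining summands to $M_0$ one at a time, in order of nondecreasing dimension.
Let $M$ be the module built so far. The property that $D(M)$ contains all integers in $[T,\dim M-T]$ is preserved
when we add a summand of dimension $f\le\dim M-2T$. It remains to check this inequality.
Put $\Delta=\dim M_0-2T$.

For $g=6,7,8$ we have $\Delta=38,87,198$, while the largest character degrees are $16,35,90$.
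So let $g\ge9$. Then $a\ge3g$, and
\[\Delta\ge a(a-2g+4)\ge a(g+4)\ge\max\{g(a+1),4g^2\}.\]
We may assume $f>\Delta$. If $\mu$ arises from $\la$ by moving one box, then $f^\la\le gf^\mu$ by the branching rule.
Starting with a shape of degree $f$ and moving boxes into the first row, we therefore meet a degree $f'$ with $f/g\le f'<f$.
Then $f'>\max\{a+1,4g\}$. So all summands of dimension $f'$ lie in $M$, and none lies in $M_0$.
By \eqref{eqquarter}, $\dim M-2T\ge f'^2/4\ge gf'\ge f$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We use \eqref{eqLambda}. Lemma \ref{lemmult} gives $D(\Gamma_g)\subset H_g$, and $D(\Gamma_g)$ is stable under
$u\mapsto\gamma_g-u$. By Proposition \ref{propmiddle}, it suffices to show that each $u\in H_g$ with $u<T$ lies in $D(\Gamma_g)$.

Write $u=\epsilon+ib+\sum_fn_ff$ as in the definition of $H_g$, where $f$ runs over the distinct generators of $\Sigma_g$.
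The terms $\epsilon$ and $ib$ are supplied by Lemma \ref{lemmult}.
If $f\ge a$, then $n_f\le g-3\le\lceil a/4\rceil$, so \eqref{eqquarter} supplies enough summands of dimension $f$.
By Lemma \ref{lemRasala}, two cases remain. In both we use $m_\la,m_{\la'}\ge f^{\la/(2,1)}$,
which follows from the proof of Lemma \ref{lemmult}.

If $g=6$, then $T=36$. We need at most $7$ summands of dimension $5$, including those for $ib$, and there are at least $3+2+2$.
If $g=8$, then $T=120$. We need at most $8$ summands of dimension $14$, and there are at least $5+5$.
This proves the formula for $\Lambda_{(g,1)}$.

If $g\ge22$, all generators of $\Sigma_g$ outside \eqref{five} exceed $T$, by Lemma \ref{lemRasala}.
The proof that $H_g$ contains all integers $\ge T$ used only the generators $a$ and $a+1$.
The last assertion follows. \qed

\begin{exm}\label{ex67}
An integer $1\le u\le265$ lies in $6!\,\Lambda_{(6,1)}$ if and only if neither $u$ nor $265-u$ is in
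\[\{2,3,4,7,8,12,13\}.\]
An integer $1\le u\le1854$ lies in $7!\,\Lambda_{(7,1)}$ if and only if neither $u$ nor $1854-u$ is in
\[\{1,2,3,4,5,7,8,9,10,11,13,16,17,19,22,23,25,31,37\}.\]
\end{exm}

\begin{rmk}\label{rmkgaps}
Let $g\ge22$. An element of $H_g$ below $g(g-1)(g-5)/6$ has the form $\epsilon+ib+k(a+1)-j$ with $0\le j\le k<g/3$.
Since $b$ divides $2(a+1)$, such elements lie in at most $2(g/3+2)$ residue classes modulo $b$.
So at least $(\frac1{18}-o(1))g^3$ positive integers are missing from $H_g$.
\end{rmk}

\section{Leading words and a threshold for codimensions}

Fix an ideal $I$ and put $q_n=c_n(I)/n!$.

\subsection{Reducible sequences}
Identify the word $x_{w_1}\cdots x_{w_n}\in V_n$ with the sequence $(w_1,\dots,w_n)$.
The \emph{leading word} of a nonzero element of $V_n$ is the lexicographically largest word occurring in it.
Call a sequence of $n$ distinct real numbers \emph{reducible} if its entries are in the same relative order as those of
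the leading word of some element of $I(n)$. There are $\dim I(n)$ such leading words.
Thus $1-q_n$ is the probability that $n$ independent uniform points of an interval form a reducible sequence.

The next lemma uses the substitution from Latyshev's proof of Regev's theorem \cite{La}.
The point for us is that only the inversions of $y$ have to be preserved.

\begin{lem}\label{leminv}
Let $y=(y_1,\dots,y_n)$ be reducible, and let $z=(z_1,\dots,z_m)$ have distinct entries.
Suppose that there are $j_1<\dots<j_n$ such that $z_{j_i}>z_{j_l}$ whenever $i<l$ and $y_i>y_l$. Then $z$ is reducible.
\end{lem}

\begin{proof}
We may assume that $y$ and $z$ are words and that $y$ is the leading word of $f\in I(n)$.
Write $z=u_0u_1\cdots u_n$, where $u_i$ starts at position $j_i$ for $i\ge1$.
Substitute $u_i$ for $x_{y_i}$ in $f$ and multiply on the left by $u_0$. This gives an element of $I(m)$, and $y$ becomes $z$.
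Any other word of $f$ starts with $y_1,\dots,y_{i-1},y_l$, where $l>i$ and $y_l<y_i$.
Its image starts with $u_0\cdots u_{i-1}u_l$, and is smaller than $z$ because $z_{j_l}<z_{j_i}$.
\end{proof}

In particular, a sequence with a reducible subsequence is reducible, so $q_n$ is nonincreasing.
Also, if $I(d)\ne0$, then every sequence with a decreasing subsequence of length $d$ is reducible.

\begin{lem}\label{lemES}
For $n\ge1$ we have $q_{n-1}-q_n\ge q_n(1-q_n)/n$.
\end{lem}

\begin{proof}
Choose $n$ independent uniform points of the unit square and read their ordinates from left to right.
Let $\chi$ be $0$ if this sequence is reducible and $1$ otherwise. Define $\chi_i$ in the same way after omitting the $i$-th chosen point.
Then $\chi\le\chi_i$, and $\chi_i$ does not depend on that point. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[q_n(1-q_n)=\operatorname{Var}\chi\le\sum_{i=1}^n\mathbb E(\chi-\chi_i)^2=n(q_{n-1}-q_n).\qedhere\]
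\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
We read a random sequence $z$ and select entries that follow a reducible sequence $y$.
When $y$ needs a very particular value, we accept a slightly smaller one and lower all later targets.
By Lemma \ref{leminv}, this does no harm.

Put $\tau=\sqrt n$, $\omega=1/(2\tau)$ and $\rho=1-1/(45\tau)$.
For $y\in[0,1]^i$ with $0\le i\le n$, let $a(y)$ be the probability that appending $n-i$ independent uniform points of $[0,1]$
to $y$ gives a reducible sequence. A \emph{state} is a pair $(y,s)$, where $s$ is a nonnegative integer and
\[\Psi(y,s):=\log a(y)+i/\tau-s\ge-\tau.\]
Since $\Psi(y,s)\le\tau-s$, every state has $s\omega\le1$.

Say that $z=(z_1,\dots,z_m)$ \emph{completes} $(y,s)$ if there are a reducible extension $(y_1,\dots,y_n)$ of $y$
and indices $j_{i+1}<\dots<j_n$ with
\[s\omega\le y_{i+1}-z_{j_{i+1}}\le\dots\le y_n-z_{j_n}.\]
Let $\pi_m(y,s)$ be the probability that $m$ independent uniform points of $[-2,1]$ fail to complete $(y,s)$. We claim that
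\begin{equation}\label{eqclaim}\tag{E3.2.1}
\pi_m(y,s)\le e^{\tau-\Psi(y,s)}\rho^m.
\end{equation}
This is clear for $m=0$. If $i=n$, then $y$ is reducible and the left side is zero.
Otherwise we use induction on $m$. Put $\varphi(v)=a(y,v)/a(y)$, so that $\int_0^1\varphi=1$.
The random variable $z'=z_1+s\omega$ has density $1/3$ on $[-1,1]$.
Depending on $z'$, we either keep the state or move to a new one, raising $\Psi$ by an amount $G\ge0$.

\emph{Case 1: $\varphi(v)\ge e^2$ for some $v\in[0,1]$.}
Fix such a $v$, and move to $((y,v),s+1)$ if $z'\in[v-\omega,v]$.
In that event $s\omega\le v-z_1\le(s+1)\omega$ and $G\ge1$. Therefore
\[\mathbb E(1-e^{-G})\ge(1-e^{-1})\,\omega/3\ge1/(45\tau).\]

\emph{Case 2: $\varphi<e^2$ everywhere.}
Move to $((y,z'),s)$ if $z'\in[0,1]$ and $\varphi(z')>e^{-1/\tau}$.
In that event $z'-z_1=s\omega$ and $e^G=e^{1/\tau}\varphi(z')$. Therefore
\[\mathbb E(1-e^{-G})=\frac13\int_{\varphi>e^{-1/\tau}}\frac{\varphi-e^{-1/\tau}}{\varphi}
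\ \ge\ \frac{1-e^{-1/\tau}}{3e^2}\ \ge\ \frac1{6e^2\tau}\ \ge\ \frac1{45\tau}.\]

In both cases, if $(z_2,\dots,z_m)$ completes the resulting state, then $z$ completes $(y,s)$. By induction,
$\pi_m(y,s)\le e^{\tau-\Psi(y,s)}\rho^{m-1}\,\mathbb Ee^{-G}$. Since $\mathbb Ee^{-G}\le\rho$, this proves \eqref{eqclaim}.

By hypothesis $a(\emptyset)=1-q_n\ge e^{-\tau}$, so $(\emptyset,0)$ is a state.
If $z$ completes it, then $z_{j_i}-z_{j_l}\ge y_i-y_l$ for $i<l$.
Almost surely $z$ has distinct entries, and it is then reducible by Lemma \ref{leminv}.
Hence $q_m\le e^{2\tau-m/(45\tau)}\le e^{-\tau}$ for $m\ge135n$. \qed

\section{The number of codimension series}

In Subsections 4.1--4.3 we assume that $g$ is large. The two forms of Theorem \ref{thmB} are equivalent because
$\sum_{k\le g}\log k!=\frac12g^2\log g-\frac34g^2+O(g\log g)$.

\subsection{The upper bound}
By Lemma \ref{lemproper}(2), a series of type $(g,1)$ is determined by $c_1,\dots,c_g$, and $1\le c_k\le k!$.
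Put $n=\lfloor g/270\rfloor$.

If $q_n>1-e^{-\sqrt n}$, then $k!-c_k<e^{-\sqrt n}k!$ for all $k\le n$.
So each $c_k$ with $n/2\le k\le n$ has at most $2e^{-\sqrt n}k!$ possible values.
Otherwise Theorem \ref{thmC} gives $c_k\le e^{-\sqrt n}k!$ for $g/2\le k\le g$. Hence
\[N(g)\le\Big((2e^{-\sqrt n})^{n/2}+e^{-g\sqrt n/2}\Big)\prod_{k=1}^gk!,\]
which is the upper bound in Theorem \ref{thmB}.

\subsection{An Engel ideal}
Put $d=\lceil4\sqrt g\,\rceil$ and $P=\lr{(\ad x)^{d-1}y}$, and let $y_r=\dim Y_P(r)$.
Note that $Y_P(d)=P(d)\cong S^{(d-1,1)}$.

\begin{lem}\label{lemEngel}
For $d\le r\le g$,
\[y_r\ge\frac{r!}{2r}\Big(\frac r{4d^2}\Big)^d\qquad\text{and}\qquad y_{r+1}\le3g^3y_r.\]
\end{lem}

\begin{proof}
Let $q_r=c_r(P)/r!$. The space $P(r)$ is spanned by the elements $u_0f(u_1,\dots,u_d)u_{d+1}$, where $f$ is the
full linearization of $(\ad x)^{d-1}y$. There are $r!\binom{r+1}{d+1}$ choices for the words $u_i$,
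and $f$ is symmetric in $d-1$ of its variables. Thus
\[1-q_r\le\frac1{(d-1)!}\binom{g+1}{d+1}\le\frac{(g+1)g^d}{(d!)^2}\le(g+1)\Big(\frac{e^2g}{d^2}\Big)^d\le\frac12.\]
By \eqref{eqprod} and Lemma \ref{lemES},
\begin{equation}\label{eqy}\tag{E4.1.1}
y_r=r!\,(q_{r-1}-q_r)\ge\frac{r!\,(1-q_r)}{2r}=\frac{\dim P(r)}{2r}.
\end{equation}

In a uniform random sequence from $[0,1]^r$, take $d$ consecutive blocks of length $\lfloor r/d\rfloor$.
This length lies between $r/(2d)$ and $d$. So the $i$-th block has an entry in $(1-\frac id,1-\frac{i-1}d)$
with probability at least $r/(4d^2)$. These $d$ events are independent, and together they give a decreasing
subsequence of length $d$. Hence $1-q_r\ge(r/4d^2)^d$, and the first inequality follows.

A spanning element of $P(r+1)$ has $u_0$ or $u_{d+1}$ nonempty, or has some $u_i$ of length at least two.
So it arises from a multilinear element of $P$ of degree $r$ by multiplying by a variable or by substituting a product of two variables.
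This gives $y_{r+1}\le\dim P(r+1)\le(r+1)(r+2)\dim P(r)$. Now apply \eqref{eqy}.
\end{proof}

A large module can have few submodule dimensions, because large character degrees may have a large common divisor.
Multiplying $P$ by the commutator ideal $C$ overcomes this, as it produces summands of all intermediate sizes.

\begin{lem}\label{lemrich}
Let $2d\le n\le g$, and let $Z$ be the $\S_n$-module whose characteristic is the degree $n$ part of $\ch Y_C\cdot\ch Y_P$.
Then $|D(Z^{\oplus g^5})|\ge y_{n-2}/g^2$.
\end{lem}

\begin{proof}
We have $Z=\bigoplus_{r=d}^{n-2}Z_r$, where
\[Z_r=\Ind_{\S_{n-r}\times\S_r}^{\S_n}\big(S^{(n-r-1,1)}\otimes Y_P(r)\big),\qquad\dim Z_r=\binom nr(n-r-1)\,y_r.\]
By Lemma \ref{lemEngel}, $\dim Z_{r+1}\le3g^4\dim Z_r$.
By the Clebsch--Gordan rule for $\mathrm{GL}_2$, the module $Z_d$ contains $S^{(n-i,i)}$ for $2\le i\le d$.
The dimension of $S^{(n-i,i)}$ lies between $\frac1n\binom ni$ and $\binom ni$.
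Since $y_d=d-1$, the last paragraph of the previous proof gives $y_{d+1}\le(d+1)(d+2)(d-1)\le g^2$.
So $\dim Z_{d+1}\le g^4\binom nd\le g^5f^{(n-d,d)}$.

It follows that the dimensions $b_0,\dots,b_m$ of the modules
\[S^{(n-2,2)},\ \dots,\ S^{(n-d,d)},\ Z_{d+1},\ \dots,\ Z_{n-2}\]
satisfy $b_0\le g^2$, $b_{i+1}\le g^5b_i$ and $b_m\ge y_{n-2}$.
All sums $\sum_ik_ib_i$ with integers $0\le k_i\le g^5$ belong to $D(Z^{\oplus g^5})$.
Consecutive values of these sums differ by at most $b_0$. This follows by induction on the number of terms:
the sums using $b_0,\dots,b_i$ extend from $0$ to at least $b_{i+1}$, so their translates by consecutive multiples of $b_{i+1}$
create no larger gap. Hence there are at least $b_m/b_0$ values.
\end{proof}

\subsection{The lower bound}
We construct a chain of ideals and use its $k$-th step to vary the $k$-th proper part.

Put $\ell=\lceil8\log_2g\rceil$. Some hook partition of $\ell$ has degree at least $2^{\ell-1}/\ell$.
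By Lemma \ref{lemmult}, $\Gamma_\ell$ therefore contains a simple module $W$ with multiplicity at least $g^6$.
Choose submodules $0=A_0\subset A_1\subset\dots\subset A_g\subset\Gamma_\ell$ with $A_k/A_{k-1}\cong W^{\oplus g^5}$, and put
\[K_k=(\lr{A_k}+\Upsilon_{\ell+1})\,C\,P\qquad(0\le k\le g).\]
These ideals increase with $k$. By \eqref{eqprod},
\[\ch[K_k]-\ch[K_{k-1}]=g^5\,\ch W\cdot\ch Y_C\cdot\ch Y_P.\]

Let $3d\le k\le g$ and $n=k-\ell$. Then $K_k[k]/K_{k-1}[k]\cong\Ind(W\otimes Z^{\oplus g^5})$, with $Z$ as in Lemma \ref{lemrich}.
Put $r=n-2$. We have $r\ge k/2$, $r!\ge k!\,g^{-\ell-2}$ and $8d^2\le200g$. So Lemmas \ref{lemEngel} and \ref{lemrich} give
\begin{equation}\label{eqchoices}\tag{E4.2.1}
\big|D(K_k[k]/K_{k-1}[k])\big|\ \ge\ k!\,g^{-\ell-6}\Big(\frac k{200g}\Big)^d.
\end{equation}

For each $k$ with $3d\le k\le g$, choose any submodule $M_k$ with
\[K_{k-1}[k]\subset M_k\subset K_k[k].\]
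Put $M_k=0$ for $k<3d$ and $M_k=\Gamma_k$ for $k>g$.
For $3d\le k\le g$ we have $\sum_{j<k}\lr{M_j}\subset K_{k-1}$.
By Lemma \ref{lemproper}(4), there is an ideal $I$ with $I[k]=M_k$ for all $k$.
Moreover $M_g\subset C^2$. The ideal $C^2$ vanishes on upper triangular $2\times2$ matrices and $[x_1,\dots,x_g]$ does not.
So $M_g\ne\Gamma_g$, and $I$ has grade $g$.

Different sequences $(\dim M_k)$ give different codimension series. Multiplying the estimates \eqref{eqchoices}
and using $g!\ge(g/e)^g$, we find
\[\log N(g)\ge\sum_{k=1}^g\log k!-3d\log\big((3d)!\big)-(\ell+6)\,g\log g-dg\log(200e).\]
The three subtracted terms are $O(g\log g)$, $O(g\log^2g)$ and $O(g^{3/2})$.
This completes the proof of Theorem \ref{thmB}. \qed

\subsection{Types with $p\ge2$}
Since $N(g)$ is finite, the following completes the answer to \cite[Question 0.2]{BFX}.

\begin{prop}\label{propQ}
Let $p\ge2$ and $\la\in\Lambda_{(g,p)}$. Then infinitely many codimension series satisfy $c_n\sim\la n^gp^n$.
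\end{prop}

\begin{proof}
Let $I$ be an ideal with these asymptotics. By Lemma \ref{lemproper}(2),
\[c_n(I\cap\Upsilon_k)=c_n(I)+\sum_{j<k}\binom nj\dim I[j].\]
The added term is a polynomial in $n$, so the asymptotics are unchanged.
Multiplying a nonzero proper multilinear element of $I$ by commutators of new variables shows that $I[j]\ne0$ for infinitely many $j$.
So infinitely many of these series are distinct.
\end{proof}

\section{Projective varieties as families of ideals}

We realize representations of a Kronecker quiver inside two consecutive modules $\Gamma_n$ and $\Gamma_{n+1}$.
We then apply the Veronese construction used for quiver Grassmannians by Reineke \cite{Rei} and Hille \cite{Hi}.

\subsection{Consequences in the next degree}
Fix $r\ge2$, and let $\nu=(r,r-1,\dots,1)$ and $m=|\nu|$. For $N>r$, put $\la=(N,\nu)$, $\mu=(N+1,\nu)$, $n=N+m$, and
\[E=\Hom_{\S_n}(S^\la,\Gamma_n),\qquad E'=\Hom_{\S_{n+1}}(S^\mu,\Gamma_{n+1}).\]
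We identify the corresponding isotypic components with $S^\la\otimes E$ and $S^\mu\otimes E'$.

\begin{lem}\label{lemPhi}
There is a subspace $\Phi\subset\Hom(E,E')$ of dimension at most $2r+4$ with the following properties.
\begin{enumerate}
\item For each subspace $U\subset E$, the $\mu$-isotypic component of $\lr{S^\la\otimes U}[n+1]$ is $S^\mu\otimes\Phi U$.
\item There is a subspace $E_1\subset E$ of dimension $\binom{N-1}{m-1}$ such that $\dim\Phi v\ge r$ for all nonzero $v\in E_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a submodule $M\subset\Gamma_n$, the space $\lr M(n+1)$ is the image of
\[\mathcal D(M)=\big(\Ind_{\S_n}^{\S_{n+1}}M\big)^{\oplus2}\oplus\Ind_{\S_{n-1}}^{\S_{n+1}}\Res_{\S_{n-1}}M\]
under the maps sending $f$ to $x_{n+1}f$, $fx_{n+1}$ and $f(x_1,\dots,x_{n-1},x_nx_{n+1})$.
The equivariant map $f\mapsto f-\sum_i(f|_{x_i=1})x_i$ preserves every ideal and projects $\lr{\Gamma_n}(n+1)$ onto $\Gamma_{n+1}$.
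So $\lr M[n+1]$ is the image of $\mathcal D(M)$ under a fixed equivariant map $\mathcal D(\Gamma_n)\to\Gamma_{n+1}$.

Since $\mathcal D(S^\la\otimes U)=\mathcal D(S^\la)\otimes U$, we can take $\Phi$ to be the resulting image of
$\Hom_{\S_{n+1}}(S^\mu,\mathcal D(S^\la))$ in $\Hom(E,E')$.
The shape $\la$ has $r+1$ removable boxes, so $\dim\Phi\le2+2(r+1)$.

(2) Let $Q_N$ be the space of proper polynomials in $x,y_1,\dots,y_m$ that have degree $N$ in $x$, are multilinear in the $y_i$,
and vanish under each substitution $y_i\mapsto x$. Highest weight theory identifies $E$ with $\Hom_{\S_m}(S^\nu,Q_N)$
and $E'$ with $\Hom_{\S_m}(S^\nu,Q_{N+1})$, compatibly with ideals.

Write $V_m$ in the variables $y_i$. For a tuple $\mathbf a=(a_1,\dots,a_m)$ of positive integers with sum $N$, define
\[\theta_{\mathbf a}\colon V_m\to Q_N,\qquad
y_{i_1}\cdots y_{i_m}\mapsto\big((\ad x)^{a_1}y_{i_1}\big)\cdots\big((\ad x)^{a_m}y_{i_m}\big).\]
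We use the same notation for tuples with sum $N+1$.
The elements $(\ad x)^jy_i$ generate a subalgebra freely, so these maps are injective and the sum of their images is direct.

The module $\Res_{\S_{m-1}}S^\nu$ is multiplicity free, so it embeds in the span of the words ending in $y_m$.
By Frobenius reciprocity, there is a copy $W\subset V_m$ of $S^\nu$ whose projection to that span is injective.
By symmetry, the same holds for the words ending in any $y_i$. Let $E_1$ be spanned by the maps $\theta_{\mathbf a}|_W$.

Let $0\ne v=\sum\alpha_{\mathbf a}\theta_{\mathbf a}|_W$, and let $\sigma_i$ be the substitution $y_i\mapsto[x,y_i]$. Consider
\[W^{\oplus m}\to Q_{N+1},\qquad(w_i)\mapsto\sum_i\sigma_i(v(w_i)).\]
Among the tuples with $\alpha_{\mathbf a}\ne0$, choose one with $a_m$ maximal.
The component of this sum in the image of $\theta_{(a_1,\dots,a_{m-1},a_m+1)}$ comes only from $\mathbf a$.
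It is the image of $\alpha_{\mathbf a}\sum_iw_i'$, where $w_i'$ is the part of $w_i$ ending in $y_i$.
Hence the map is injective. Its image is isomorphic to $\Ind_{\S_{m-1}}^{\S_m}\Res S^\nu$, which contains $S^\nu$ exactly $r$ times.
This image lies in the ideal generated by $v(W)$, so $\dim\Phi v\ge r$.
\end{proof}

The next lemma is a form of Amitsur's lemma on locally linearly dependent operators \cite{Am,BS}.

\begin{lem}\label{lemAm}
Let $\Phi\subset\Hom(E,E')$ have dimension at most $R$, and let $s\ge1$.
There are a subspace $E_0\subset E$ of codimension at most $R^2s$ and vectors $v_1,\dots,v_s\in E_0$ such that,
for a basis $(\phi_i)$ of $\Phi|_{E_0}$, the vectors $\phi_iv_j$ are linearly independent.
\end{lem}

\begin{proof}
Start with $E_0=E$. Whenever a nonzero element of $\Phi|_{E_0}$ has rank at most $Rs$, replace $E_0$ by its kernel.
This lowers $\dim\Phi|_{E_0}$, so it happens at most $R$ times.

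Suppose that $v_1,\dots,v_{j-1}$ have been chosen, and put $Q=\sum_{i<j}\Phi v_i$.
Choose $v\in E_0$ maximizing $\dim(Q+\Phi v)$. Suppose that $\psi v\in Q$ for some nonzero $\psi\in\Phi|_{E_0}$.
The rank of $\psi$ exceeds $Rs$, so there is $u\in E_0$ with $\psi u\notin Q+\Phi v$.
For a general scalar $t$, the space $Q+\Phi(v+tu)$ contains $\psi u$ and has larger dimension than $Q+\Phi v$.
This is a contradiction, so we can take $v_j=v$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Let $X\subset\mathbb P^{r-1}$ be defined by forms of a common degree $k\ge2$, with $r\ge2$.
Let $\mathcal R_j$ be the space of forms of degree $j$ in $t_1,\dots,t_r$.
Let $B\subset\mathcal R_k^*$ be the annihilator of the defining forms, and let $B'=\mathcal R_{k-1}^*$.
Define $\partial_i\colon B\to B'$ by $(\partial_i\xi)(u)=\xi(t_iu)$.

For $\xi\ne0$, the $\partial_i\xi$ are not all zero. They span a line exactly when $\xi$ vanishes on
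$L\mathcal R_{k-1}$ for a hyperplane $L\subset\mathcal R_1$, that is, when $\xi$ is a multiple of evaluation at a point.
This point lies on $X$ because $\xi\in B$. So the Veronese embedding $X\to\mathbb P(B)\times\mathbb P(B')$ identifies
$X(\k)$ with the set of pairs of lines $(U,U')$ such that $\partial_iU\subset U'$ for all $i$.

Apply Lemmas \ref{lemPhi} and \ref{lemAm} with $R=2r+4$ and $s=\dim B+\dim B'$.
For large $N$ we have $E_0\cap E_1\ne0$, so $\dim\Phi|_{E_0}\ge r$.
Identify $B$ with the span of the first $\dim B$ vectors $v_j$. There is a linear map $\pi\colon E'\to B'$ with
\[\pi\phi_i|_B=\partial_i\quad(i\le r),\qquad\pi\phi_i|_B=0\quad(i>r).\]
Using the remaining vectors $\phi_1v_j$, we can make $\pi$ surjective.
Let $K$ be the sum of the isotypic components of $\Gamma_{n+1}$ of shapes other than $\mu$. Put $g=n+1$ and
\[J=\lr{K\oplus(S^\mu\otimes\ker\pi)}+\Upsilon_{n+2},\qquad J'=\lr{S^\la\otimes B}+\Upsilon_{n+1}.\]
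An ideal $I$ between $J$ and $J'$ is determined by subspaces $U\subset B$ and $U'\subset B'$ through
\[I[n]=S^\la\otimes U,\qquad I[n+1]=K\oplus(S^\mu\otimes\pi^{-1}U').\]
By Lemmas \ref{lemproper}(4) and \ref{lemPhi}(1), a pair $(U,U')$ occurs exactly when $\partial_iU\subset U'$ for all $i$.
Prescribing $c(I,t)$ is the same as prescribing $\dim U$ and $\dim U'$. We let $c(t)$ correspond to $\dim U=\dim U'=1$.
The last display embeds $\mathbb P(B)\times\mathbb P(B')$ in a product of two Grassmannians.
The whole description is compatible with extension of the base field. \qed

\section{The remaining generating degrees in grade 5}

Write $u\circ v=uv+vu$. For $z\in\{x,y\}$, put
\[c=[x,y],\quad c_z=[z,c],\quad P_z=[c,c_z],\quad Q_z=[z,c^2],\quad f_z=\alpha P_z+\beta Q_z,\quad w=[c_x,c_y].\]
In $\Gamma_5$, the shape $(4,1)$ has multiplicity one, and the shapes $(3,2)$, $(3,1^2)$, $(2^2,1)$, $(2,1^3)$ have multiplicity two.
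The submodule $\lr{s_4}[5]$ has character $2\chi_{(2,1^3)}+\chi_{(2^2,1)}+\chi_{(3,1^2)}$ \cite[Section 5.3]{BFX}.
The polynomials $P_x$ and $Q_x$ are independent highest weight vectors of weight $(3,2)$.
So the ideals $I_\kappa(\alpha:\beta)$ are precisely the undecided cases of \cite[Remark 5.14]{BFX}.

Let $I_0$ be generated by the same polynomials as $I_\kappa(\alpha:\beta)$, with $\Gamma_6$ omitted.
The generating degree of $I_\kappa(\alpha:\beta)$ is $5$ if $\Gamma_6\subset I_0$, and $6$ otherwise.
We will use the following proper highest weight vectors, of weights $(4,1)$, $(3,1^2)$ and $(2^2,1)$:
\begin{gather*}
F_1=(\ad x)^4y,\qquad F_2=[x,y]\circ(\ad x)^2z-[x,z]\circ(\ad x)^2y,\\
F_3=s_3(\ad x,\ad y,\ad z)(c).
\end{gather*}

\subsection{The shape $(3^2)$}
This shape has multiplicity two in $\Gamma_6$. Its highest weight vectors, which are the proper
$\mathrm{SL}_2$-invariants of degree $6$ in $x,y$, are spanned by $c^3$ and $w$. Let
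\[A=\k[\hbar]\lr{x,y}/([x,y]-\hbar,\ \hbar^4)\]
be the truncated Weyl algebra. It satisfies $[x_1,\dots,x_5]=0$. At its generators, $c^3=\hbar^3\ne0$ and $w=0$.

\begin{lem}\label{lem33}
\begin{enumerate}
\item The ideal $\lr{s_4}$ has no constituent of shape $(3^2)$.
\item The ideal $\lr{f_x}$ contains $\alpha w$ and $\beta(4c^3+w)$.
\item The ideal $\lr{F_2,w}$ contains $c^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V=\k x+\k y$. A value of $s_4$ on words in $x,y$ vanishes if three of the words have length one.
So the consequences of degree $6$ in $x,y$ form a quotient of $\bigwedge^2V\otimes\bigwedge^2(V\otimes V)$.
This module has no $\mathrm{SL}_2$-invariants.

(2) The ideal contains $f_y$. Since $[x,c_y]=[y,c_x]$, we have $[x,f_y]-[y,f_x]=2\alpha w$.
Let $D_z$ be the derivation with $D_zx=x\circ z$ and $D_zy=y\circ z$. It preserves the ideal. We compute successively
\begin{align*}
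D_yc&=3\,y\circ c,\qquad D_yc_x=x\circ c_y+4\,y\circ c_x+6c^2,\qquad D_y(c^2)=6\,y\circ c^2+3P_y,\\
D_yP_x&=x\circ P_y+7\,y\circ P_x+3\,c\circ[y,c_x]-5\,c_x\circ c_y,\\
D_yQ_x&=x\circ Q_y+7\,y\circ Q_x+12c^3+3[x,P_y].
\end{align*}
The substitution $x\mapsto y$, $y\mapsto-x$ gives the corresponding formulas for $D_xP_y$ and $D_xQ_y$. Together they yield
\[D_yf_x-D_xf_y-6(y\circ f_x-x\circ f_y)=6\beta(4c^3+w).\]

(3) The polynomial $F_2(x,y,y^2)$ is proper, because $F_2$ is proper and skew in $y,z$. Its value in $A$ is $4\hbar^3$.
Evaluation in $A$ is $\mathrm{SL}_2$-invariant on proper polynomials.
So the invariant component of $F_2(x,y,y^2)$, which lies in $\lr{F_2}$, belongs to $4c^3+\k w$.
\end{proof}

\subsection{Comparison with $2\times2$ matrices}
We use two known facts about $M_2=M_2(\k)$.
First, $\Gamma_6/\Id(M_2)[6]$ is multiplicity free, with shapes
\begin{equation}\label{eqsix}\tag{E6.1.1}
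(5,1),\quad(4,2),\quad(4,1^2),\quad(3^2),\quad(3,2,1),\quad(2^3);
\end{equation}
see \cite{Dr1}. Second, by work of Kemer \cite{Ke} (see \cite{Dr1} and \cite[Section 2]{BD}),
\[c_n(\lr{s_4})=c_n(\Id(M_2))+5\binom n5+5\binom n6.\]
So $\Id(M_2)[6]/\lr{s_4}[6]$ has dimension $5=f^{(3^2)}$. Since $Q_x\in\Id(M_2)$, Lemma \ref{lem33}(1,2) gives
\begin{equation}\label{eqM2}\tag{E6.1.2}
\Id(M_2)[6]\subset\lr{s_4,\ 4c^3+w}.
\end{equation}

\begin{lem}\label{lemM2}
If $\kappa=(2^2,1)$, or if $c^3\in I_0$, then $\Gamma_6=I_0[6]+\Id(M_2)[6]$.
\end{lem}

\begin{proof}
A proper polynomial is an identity of $M_2$ if and only if it vanishes on $\slt$.
Let $\mathcal Q$ be the space of functions on $\slt$ given by the proper polynomials of degree $6$ in $I_0$.
It suffices to find in $\mathcal Q$ a nonzero highest weight vector of each shape in \eqref{eqsix}.

Let $f\in I_0[5]$. Clearly $\mathcal Q$ contains $[x_6,f]$ and the result of substituting a commutator for a variable of $f$.
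We claim that it also contains $x_6\circ f$. The element
\[f(x_1,\dots,x_i\circ x_6,\dots,x_5)-x_6\circ f-(i\;6)(x_6\circ f)\]
of $I_0$ is proper by Lemma \ref{lemproper}(1). Its first term vanishes on $\slt$, where $x_i\circ x_6$ is scalar.
So, modulo $\mathcal Q$, every transposition $(i\;6)$ acts on $x_6\circ f$ by $-1$.
The sign representation does not occur in $\Gamma_5$, hence not in $\Ind_{\S_5}^{\S_6}\Gamma_5$. This proves the claim.

After extending scalars, identify $\slt$ with $\k^3$ so that the commutator is the cross product.
Then $\circ$ is a nonzero multiple of the dot product. Put $\delta=\det(x,y,z)$.
Up to nonzero scalars, $F_1$, $F_2$ and $F_3$ become
\[\eta(y)=(x\cdot x)\big((x\cdot x)y-(x\cdot y)x\big),\qquad(x\cdot x)\,\delta,\qquad\zeta=\delta\,(x\times y).\]
The first three shapes in \eqref{eqsix} are given by $x\times\eta(y)$, by $y\cdot\eta(y)$, and by
\[y\times\eta(z)-z\times\eta(y)-\eta(y\times z)=2(x\cdot x)\,\delta\,x.\]
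If $\kappa=(2^2,1)$, the last three are given by $\zeta|_{z=x\times y}$, $x\times\zeta$ and $z\cdot\zeta$.

Let $\kappa=(3,1^2)$. The shape $(3^2)$ is given by $c^3$.
The product of the shapes $(2)$ and $(1^3)$ consists of $(3,1^2)$ and $(2,1^3)$, and the latter vanishes on a three-dimensional space.
So, for any variables $u$ and $v$, the function $(u\cdot v)\delta$ lies in the $\mathrm{GL}$-module generated by $(x\cdot x)\delta$.
Hence $\mathcal Q$ contains $\delta\big((x\cdot x)y-(x\cdot y)x\big)$ and $(x\cdot(y\times z))\delta=\delta^2$.
These give the last two shapes.
\end{proof}

\subsection{Proof of Theorem \ref{thmE}}
If $\kappa=(3,1^2)$ and $\alpha\ne0$, then $I_0$ contains $w$ and $c^3$ by Lemma \ref{lem33}.
If $\kappa=(2^2,1)$ and $\beta\ne0$, then $I_0$ contains $4c^3+w$.
In both cases, Lemma \ref{lemM2} and \eqref{eqM2} give $\Gamma_6\subset I_0$.
It remains to show that $c^3\notin I_0$ in the two exceptional cases.

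Let $\kappa=(3,1^2)$ and $\alpha=0$. Then $I_0\subset\Id(M_2)+\lr M$, where $M\subset\Gamma_5$ has only the shapes $(4,1)$ and $(3,1^2)$.
The consequences of $M$ of degree $6$ come from multiplying by a variable, substituting some $[u,v]$, or substituting some $u\circ v$.
By the Pieri rules, the first two operations cannot produce $(3^2)$.
Indeed, $(3^2)$ contains neither shape. After removing one box, it can be reached only by adding two boxes to the same row of $(3,1)$.
The third operation gives polynomials that vanish on $\slt$.
So the $(3^2)$-isotypic part of $I_0$ vanishes on $\slt$, whereas $c^3$ does not.

Let $\kappa=(2^2,1)$ and $\beta=0$. Since $F_3\notin\Id(M_2)$, the $\kappa$-isotypic component of $\Gamma_5$ lies in $\lr{s_4,F_3}$.
The polynomials $F_1$, $F_3$ and $P_x$ are Lie elements, so $I_0\subset\lr{s_4}+\lr{[x_1,\dots,x_5]}$.
By Lemma \ref{lem33}(1), the $(3^2)$-isotypic part of $I_0$ vanishes on the algebra $A$, whereas $c^3$ does not. \qed

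\end{document}
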